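\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\te}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Global Existence and a Density Dichotomy for Large Strong Solutions of the 2D Full Compressible Navier-Stokes System with Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
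We study strong solutions of arbitrary size to the two-dimensional Cauchy problem for a viscous heat-conducting ideal gas of finite mass, with constant coefficients. We prove that an upper bound for the density on a single finite time interval, of explicit length, forces the solution to exist for all time. No bound on the velocity or the temperature is assumed, and the viscosities are subject only to the physical restrictions. This gives a dichotomy for all solutions. Either the solution is global, its maximal density decays exactly like $t^{-1}$, and the gas approaches a uniformly filled expanding disc at constant temperature; or, for large $t$ in its lifespan, the density reaches values of order $t/\log^6t$ in every interval $[t/2,t]$. The main step is a space-time $L^2$ estimate for the density which uses the entropy production in place of the viscous dissipation.
\end{abstract}

\textbf{Keywords}: full compressible Navier-Stokes system; large solutions; global existence; entropy production; $A_p$ weights; vacuum

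\section{Introduction}

A viscous heat-conducting ideal gas in the plane is described by
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)+\na P=\div\bS,\\
c_v[(\rho\te)_t+\div(\rho\te u)]+P\div u=\kappa\Delta\te+F.
\end{cases}
\end{equation}
Here $\rho$, $u=(u^1,u^2)$, $\te$ and $P=R\rho\te$ are the density, velocity, temperature and pressure, and
\[
\mathfrak D(u)=\tfrac12(\na u+(\na u)^{\rm tr}),\qquad \bS=2\mu\mathfrak D(u)+\lambda(\div u){\rm Id},\qquad F=\bS:\na u .
\]
The constants $R,c_v,\kappa$ are positive, and
\begin{equation}\label{visc}
\mu>0,\qquad \mu+\lambda\ge0,\qquad \nu\triangleq2\mu+\lambda .
\end{equation}
We prescribe initial data and vacuum at infinity:
\begin{equation}\label{ic}
(\rho,\rho u,\rho\te)|_{t=0}=(\rho_0,\rho_0u_0,\rho_0\te_0),\qquad \rho(x,t)\to0\ \text{ as }|x|\to\infty .
\end{equation}
As in \cite{fsw,ls}, $u$ and $\te$ have finite Dirichlet integrals, but their limits at infinity are not prescribed. Those limits are determined by the solution.

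The local theory without vacuum goes back to Nash \cite{nash}, and global solutions near a constant state were found by Matsumura-Nishida \cite{mn} and Hoff \cite{hoff}. Vacuum is allowed in the weak solutions of Lions \cite{lions} and Feireisl \cite{fe}, in the local strong solutions of Cho-Kim \cite{ck}, and in the small-energy solutions of Huang-Li \cite{hl}. In the plane with vacuum at infinity, the barotropic problem was treated by Li-Liang \cite{ll} and Li-Xin \cite{lx}. For \eqref{ns}, X.~Wang \cite{wx} constructed local strong solutions. Following the bounded-domain result of Y.~Wang \cite{wy}, the same paper gave the criterion
\begin{equation}\label{crit}
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\|\div u\|_{L^\infty}dt=\infty
\end{equation}
for the maximal existence time $T^*$. Very recently, global existence and decay were proved by Fan-Song-Wang \cite{fsw} for small energy and by Lei-Song \cite{ls} for a bulk viscosity that is large in terms of the data.

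For large data and fixed coefficients, less is known. A criterion such as \eqref{crit} continues a solution only a little beyond the interval on which a bound is assumed. Results on the large-time behavior start from a global solution and assume bounds for all time. For the three-dimensional full system with a non-vacuum far field, He-Huang-Wang \cite{hhw} require the density to be uniformly bounded in a H\"older space and the temperature to be uniformly bounded; see \cite{hhw0,lwz} for barotropic flows. In this paper we show that, for \eqref{ns}--\eqref{ic}, a bound on the density alone over one finite interval implies global existence and determines the asymptotic state.

We write $\int f=\int_{\R^2}f\,dx$, $\|f\|_p=\|f\|_{L^p(\R^2)}$ and $\dot f=f_t+u\cdot\na f$. Suprema in time are essential suprema. Fix $\eta_0>0$, $q>2$, $a\ge2$, and put $\bar x=(e+|x|^2)^{1/2}\log^{1+\eta_0}(e+|x|^2)$. We assume that
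\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\not\equiv0,\quad\inf\te_0>0,\quad \bar x^a\rho_0\in L^1\cap H^1\cap W^{1,q},\\
\sqrt{\rho_0}u_0,\ \sqrt{\rho_0}\te_0,\ \na\te_0\in L^2,\quad\na u_0\in H^1,\\
-\mu\Delta u_0-(\mu+\lambda)\na\div u_0+R\na(\rho_0\te_0)=\sqrt{\rho_0}\,g_0\quad\text{for some }g_0\in L^2 .
\end{gathered}
\end{equation}

\begin{definition}\label{def}
A strong solution on $[0,T]$ is a triple $(\rho\ge0,u,\te\ge0)$ which satisfies \eqref{ns} almost everywhere, satisfies \eqref{ic}, and has the regularity
\[
\begin{cases}
\rho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\quad\bar x^a\rho\in L^\infty(0,T;L^1\cap H^1\cap W^{1,q}),\\
\na u\in L^\infty(0,T;H^1)\cap L^2(0,T;W^{1,q}),\quad \na\te,\ \sqrt t\na^2\te\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\\
\sqrt\rho u,\ \sqrt\rho\te,\ \sqrt\rho u_t,\ \sqrt{t\rho}\,\te_t,\ \bar x^{1/2}\na u\in L^\infty(0,T;L^2),\\
\na u_t,\ \sqrt\rho\te_t,\ \sqrt t\na\te_t\in L^2(0,T;L^2).
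\end{cases}
\]
\end{definition}

By Lemma \ref{local} there is a unique strong solution on a maximal interval $[0,T^*)$. The relevant parameters of the data are
\begin{gather*}
M=\int\rho_0,\qquad x_*=\frac1M\int\rho_0x,\qquad u_*=\frac1M\int\rho_0u_0,\qquad I_0=\int\rho_0|x-x_*|^2,\\
E=\int\rho_0\Big(\frac12|u_0-u_*|^2+c_v\te_0\Big),\qquad \te_*=\frac E{c_vM},\\
\Lambda(t)=\log\Big(e+\frac tM+E\|\rho_0\|_\infty+\frac{\te_*}{\inf\te_0}+\frac{I_0}{EM^2}\Big).
\end{gather*}

Our first result is a criterion for global existence.

\begin{theorem}\label{th1}
There is a constant $C_0$, depending only on $\mu,\lambda,R,c_v,\kappa$, with the following property. Assume \eqref{visc} and \eqref{data}, and let $(\rho,u,\te)$ be the maximal strong solution. If
\begin{equation}\label{hyp}
T_2-T_1\ge C_0M\Big(1+E\sup_{T_1\le t\le T_2}\|\rho(t)\|_\infty\Big)\Lambda(T_2)^6
\end{equation}
for one pair of times $0\le T_1<T_2<T^*$, then $T^*=\infty$.
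\end{theorem}

The second result applies to every solution.

\begin{theorem}\label{th2}
Assume \eqref{visc} and \eqref{data}. Exactly one of the following holds.

{\rm(i)} $T^*=\infty$ and, with $\Omega(t)$ the disc of center $x_*+tu_*$ and area $MR\te_*t/\nu$,
\begin{gather}
\lim_{t\to\infty}t\|\rho(t)\|_\infty=\frac\nu{R\te_*},\qquad
\lim_{t\to\infty}\Big\|\rho(t)-\frac{\nu}{R\te_*t}\mathbf 1_{\Omega(t)}\Big\|_1=0,\label{disc}\\
\|u-u_*\|_\infty+\|\sqrt\rho(\te-\te_*)\|_2+\|\na u\|_2+\|\na\te\|_2=O\big(t^{-1/2}\log^{3/2}t\big).\label{rates}
\end{gather}

{\rm(ii)} For all $0\le T_1<T_2<T^*$,
\[
1+E\sup_{T_1\le t\le T_2}\|\rho(t)\|_\infty>\frac{T_2-T_1}{C_0M\Lambda(T_2)^6}.
\]
\end{theorem}

\begin{remark}
No derivative of the data enters \eqref{hyp}. Since $\|\rho(t)\|_\infty\le\|\rho_0\|_\infty\exp\int_0^t\|\div u\|_\infty ds$, Theorem \ref{th1} gives a global counterpart of \eqref{crit}: the solution exists for all time if, for a single $T<T^*$,
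\[
\int_0^T\|\div u\|_\infty dt\le\log\frac{T}{C_0M(1+E\|\rho_0\|_\infty)\Lambda(T)^6}.
\]
\end{remark}

\begin{remark}
A global solution with $\|\rho(t)\|_\infty=o(t/\log^6t)$ is in case {\rm(i)}. Thus the maximal density cannot decay more slowly than $t^{-1}$, tend to a positive limit, or grow like $t^\beta$ with $\beta<1$, except by also having the large peaks described in {\rm(ii)}. The solutions in \cite{fsw,ls} have bounded density, so they satisfy \eqref{disc} whenever their data satisfy \eqref{data}.
\end{remark}

\begin{remark}
We do not exclude case {\rm(ii)}, which includes any blowup in finite time. In particular, we do not prove global regularity for all data, and we do not claim that the rate in {\rm(ii)} is optimal.
\end{remark}

Let us explain the proof. The total energy is conserved and gives no bound for $\int\|\na u\|_2^2dt$. In \cite{wx,wy} such a bound comes from the hypothesis on $\div u$, and in \cite{fsw,ls} there is a small parameter. We use instead the entropy production
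\begin{equation}\label{D}
D(t)\triangleq\int\Big(\frac F\te+\kappa|\na\log\te|^2\Big),
\end{equation}
whose time integral grows at most logarithmically. The quantity $D$ is scale invariant and is small at most times, which suggests an argument like Leray's proof of eventual regularity \cite{leray}. There are three obstacles.

First, a dense gas at rest at uniform temperature has $D=0$. We therefore have to show that the scale-invariant quantity $\int\rho P$ is also small at most times. We use the test function $\na\Delta^{-1}\rho$ of Lions \cite{lions}. The difficulty lies at the times when $D$ is large, because $\te$ and $\na u$ may then be exponentially large in $D$. At those times $1/\te$ is still an $A_2$ weight, with characteristic at most $Ce^{CD}$. Since the Calder\'on-Zygmund estimate loses only a logarithm, the inertial terms turn out to be \emph{linear} in $D$; see \eqref{key}.

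Second, small $D$ does not imply that $\|\na u\|_2$ is small, since the dissipation may be concentrated in hot spots. An $L\log L$ estimate for the specific total energy removes these spots.

Third, the density is still large at the good times. We apply a local regularity estimate on the time scale $1/\|\rho\|_\infty$, during which the pressure lowers the density by a fixed factor. We then repeat it on longer and longer time scales. A maximal inequality in time supplies the smallness needed at each step. In the end $u-u_*$ is close to $(R\te_*/\nu)\na\Delta^{-1}\rho$. This is the velocity law of the Newtonian spreading equation, for which convergence to an expanding disc was proved by Bertozzi-Laurent-L\'eger \cite{bll}.

Section \ref{s2} contains the local theory and some inequalities. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s3} and \ref{s4}. A continuation lemma is proved in the Appendix.

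\section{Preliminaries}\label{s2}

Replacing $(\te,c_v,\kappa)$ by $(R\te,c_v/R,\kappa/R)$, we assume $R=1$, and we write $c=c_v$. Unless stated otherwise, $C$ depends only on $\mu,\lambda,c,\kappa$. Set
\[
G=\nu\div u-P,\qquad\omega=\curl u=\partial_1u^2-\partial_2u^1,\qquad H=\tfrac12|u|^2+c\te .
\]
With $\na^\perp=(-\partial_2,\partial_1)$, system \eqref{ns} gives
\begin{equation}\label{forms}
\rho\dot u=\na G+\mu\na^\perp\omega,\qquad\rho\dot H=\div(\kappa\na\te+\bS u-Pu).
\end{equation}

We use the local theory of \cite{wx} in the form stated in \cite[Remark 1.1]{fsw}.

\begin{lemma}\label{local}
Under \eqref{data} there is a unique strong solution on some interval $[0,T_0]$. The time $T_0>0$ depends only on the coefficients, $a,q,\eta_0,M$, the norms of the functions in \eqref{data}, and the radius of a ball centered at the origin which contains half of the mass.
\end{lemma}

The next lemma is proved in the Appendix.

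\begin{lemma}\label{cont}
If $T^*<\infty$, there is no $t'<T^*$ such that
\begin{gather*}
\|\rho\|_\infty+\|u\|_\infty+\|\na u\|_2+\|\na\te\|_2+\|\sqrt\rho\te\|_2+\|\sqrt\rho\dot u\|_2\in L^\infty(t',T^*),\\
\|\te\|_\infty+\|G\|_\infty+\|\omega\|_\infty+\|\na\dot u\|_2+\|\na^2\te\|_2\in L^2(t',T^*).
\end{gather*}
\end{lemma}

Let $L\ge16$. We call a density $\rho\ge0$ of mass $m$ \emph{$L$-admissible} if
\[
e^{-L}\le m\le e^L,\qquad\rho\le e^L,\qquad\int\rho|x|^2\le e^L,
\]
and we write $\av f=m^{-1}\int\rho f$. Let $d\sigma=(1+|x|^2)^{-2}dx$, and let $f^\sharp$ be the mean of $f$ with respect to $\sigma$. Under stereographic projection, Moser's inequality on the sphere \cite{moser} becomes
\begin{equation}\label{moser}
\int\exp\big(4\pi|f-f^\sharp|^2/\|\na f\|_2^2\big)d\sigma\le C .
\end{equation}
It yields the following logarithmic inequalities, which are close to those in \cite{des,fsw,ls}.

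\begin{lemma}\label{poin}
Let $\rho$ be $L$-admissible, $\na f\in L^2$ and $z=f-\av f$. Then $|\av f-f^\sharp|\le C\sqrt L\|\na f\|_2$. Moreover, for $p\ge1$ and any function $h\ge0$,
\begin{align}
\av{|z|^p}^{1/p}&\le C\sqrt{p+L}\,\|\na f\|_2,\label{p1}\\
\av{|e^z-1|^4}^{1/4}&\le C\sqrt L\,\|\na f\|_2\exp(CL\|\na f\|_2^2),\label{p2}\\
\int\rho hz^2&\le C\|\na f\|_2^2\Big(\int\rho h(L+\log_+h)+e^{-L}\Big).\label{p3}
\end{align}
\end{lemma}

\begin{proof}
Put $b=\|\na f\|_2$, which we may assume positive. Splitting the plane at $|x|=r$ and using \eqref{moser}, we find
\[
\av{\mathbf 1_{|f-f^\sharp|>\tau b}}\le e^{2L}r^{-2}+Ce^{2L}(1+r^2)^2e^{-4\pi\tau^2}.
\]
For $r=e^{\tau^2}$ the right side is at most $Ce^{2L-2\tau^2}$. Integration in $\tau$ gives $|\av f-f^\sharp|\le C\sqrt Lb$ and then
\begin{equation}\label{gauss}
\av{\exp(z^2/2b^2)}\le e^{CL}.
\end{equation}
Hence $\av{|z|^k}^{1/k}\le C\sqrt k\,e^{CL/k}b$, and the choice $k=p+L$ proves \eqref{p1}.

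By Jensen's inequality, $\av{\exp(z^2/2Lb^2)}\le C$. Since $8|z|\le z^2/(2Lb^2)+32Lb^2$ and $|e^z-1|\le|z|e^{|z|}$, we get \eqref{p2} from \eqref{p1} and the Cauchy-Schwarz inequality. Finally, \eqref{p3} follows from \eqref{gauss} and Young's inequality $hy\le h\log_+(h/\epsilon)+\epsilon e^y$, with $y=z^2/2b^2$, $\epsilon=e^{-C'L}$ and $C'$ large.
\end{proof}

The first part of the next lemma is the cancellation of singularity of \cite{wx}, and the second is of Brezis-Wainger type. Both are contained in \cite[Lemma 2.7]{ls}.

\begin{lemma}\label{pot}
{\rm(i)} If $\int g=0$, then $\|\na\Delta^{-1}g\|_{3/2}\le C\int|x|^{1/3}|g|$.

{\rm(ii)} If $\na f\in L^{3/2}\cap L^4$ and $L\ge1$, then
\begin{equation}\label{osc}
\sup f-\inf f\le C\sqrt L\|\na f\|_2+Ce^{-3L}(\|\na f\|_{3/2}+\|\na f\|_4).
\end{equation}
\end{lemma}

\begin{proof}
Let $k(x)=x/(2\pi|x|^2)$. By scaling, $\|k(\cdot-y)-k\|_{3/2}=C|y|^{1/3}$. Since $\na\Delta^{-1}g=\int(k(\cdot-y)-k)g(y)dy$, this proves (i). For (ii), $f-\sum_ik_i*\partial_if$ is constant. Split the convolution at the radii $e^{-6L}$ and $e^{9L}$ and use H\"older's inequality.
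\end{proof}

\begin{lemma}\label{basic}
A strong solution on $[0,T]$ with data \eqref{data} satisfies $u\in L^\infty(0,T;L^\infty)$, $\te\in L^2(0,T;L^\infty)$ and $\inf\te>0$. Its mass, momentum and energy are conserved, and $\int\rho\dot u=0$, $\int\rho\dot H=0$. For $1<p<\infty$,
\begin{equation}\label{ell}
\|\na u\|_p\le C_p(\|G\|_p+\|\omega\|_p+\|P\|_p),\qquad\|\na G\|_p+\|\na\omega\|_p\le C_p\|\rho\dot u\|_p .
\end{equation}
If $\rho(t)$ is $L$-admissible, then
\begin{equation}\label{low}
\begin{aligned}
\|\na u\|_{3/2}&\le Ce^{L/2}\|\sqrt\rho\dot u\|_2+C\|P\|_{3/2},\\
\|\na\te\|_{3/2}&\le Ce^{L/2}\|\sqrt\rho\dot H\|_2+C\|u\|_\infty(\|\na u\|_{3/2}+\|P\|_{3/2}).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
There are cutoffs $0\le\chi_n\le1$ with $\chi_n\to1$ and $\|\na\chi_n\|_2\to0$. Thus a flux in $L^2$, tested against a bounded function, produces no term at infinity. We use this fact in all integrations by parts below.

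In particular $\int\rho\dot u=0$. The bounds \eqref{ell} are the Calder\'on-Zygmund estimates for the div-curl system and for \eqref{forms}. Since $\int\rho|x|^{2/3}\le e^L$, Lemma \ref{pot}(i) applied to $G=\Delta^{-1}\div(\rho\dot u)$ and $\mu\omega=\Delta^{-1}\curl(\rho\dot u)$ gives the first line of \eqref{low}. On $[0,T]$ the density is $L$-admissible for some $L$, so \eqref{osc} shows that $u$ is bounded.

The energy flux in \eqref{forms} is now in $L^2$, so $\int\rho\dot H=0$. The equation $\kappa\Delta\te=\rho\dot H-\div(\bS u-Pu)$ then gives the second line of \eqref{low}, and \eqref{osc} gives $\te\in L^2(0,T;L^\infty)$.

Finally, let $\underline\te(t)=(\inf\te_0)\exp(-c^{-1}\int_0^t\|\div u\|_\infty ds)$ and $z=(\underline\te-\te)_+$. Since $F\ge0$, testing \eqref{ns}$_3$ with $z$ gives $\frac c2\frac d{dt}\int\rho z^2+\kappa\|\na z\|_2^2\le0$. Hence $\rho z=0$ and $\na z=0$, so that $\te\ge\underline\te$.
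\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}

The system is invariant under translations, Galilean transformations, and the scalings
\[
(\rho,u,\te)(x,t)\mapsto(\alpha\rho,\beta u,\beta^2\te)(\alpha\beta x,\alpha\beta^2t),\qquad\alpha,\beta>0 .
\]
The quantities $t/M$, $E\rho$, $\te/\te_*$ and $I_0/(EM^2)$ are invariant. We may therefore assume that $M=\te_*=1$ and $x_*=u_*=0$. Then $E=c$, $\int\rho x=0$, and
\begin{equation}\label{norm}
\av u=0,\qquad\av H=c
\end{equation}
for all $t$. Set
\[
I(t)=\int\rho|x|^2,\qquad Y(t)=\int\rho^2,\qquad\vt=\te-1 .
\]
We shall also use the rescaled solutions $(h\rho,u,\te)(hx,ht)$. They have mass $1/h$ and second moment $I/h^3$. They still satisfy \eqref{norm}, and the quantities $D$, $Y$, $\|\na u\|_2$, $\|\na\te\|_2$ and $\int\|G\|_\infty dt$ are unchanged.

\subsection{Estimates from the entropy}

The goal of this subsection is the following space-time estimate. Its right side depends on the length of the interval only through a logarithm.

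\begin{pro}\label{pr1}
Let $M=\te_*=1$, $x_*=u_*=0$, and $L=6\Lambda(T_2)\ge16$. Suppose that on $[T_1,T_2]$ the density is $L$-admissible and $\rho\le K$, where $1\le K\le e^L$. Then
\begin{equation}\label{st}
\int_{T_1}^{T_2}(KLD+Y)\,dt\le CKL^3 .
\end{equation}
\end{pro}

We need two lemmas.

\begin{lemma}\label{ent}
If $M=\te_*=1$ and $x_*=u_*=0$, then for $t<T^*$,
\begin{equation}\label{budget}
I(t)\le Ce^{2\Lambda(t)},\qquad\int_0^tD\,ds\le C\Lambda(t).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $|I'|=2|\int\rho u\cdot x|\le2\sqrt{2cI}$. Dividing \eqref{ns}$_3$ by $\te$ and integrating, we get
\[
\frac d{dt}\int\rho(c\log\te-\log\rho)=D .
\]
Jensen's inequality and \eqref{norm} give $\int\rho\log\te\le0$. Comparison with a Gaussian gives $-\int\rho\log\rho\le\log(\pi eI)$. At $t=0$ the entropy is at least $c\log\inf\te_0-\log\|\rho_0\|_\infty\ge-C\Lambda(0)$. This proves the second bound.
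\end{proof}

\begin{lemma}\label{one}
At a fixed time, suppose that $\rho$ is $L$-admissible, that \eqref{norm} holds, and that $\te$ and $1/\te$ are bounded. Then
\begin{gather}
\av{|u|^2+|u|^4+\vt^2}\le CLD\qquad\text{if }LD\le1,\label{good}\\
\av{|u|^2}\le C\min\{1,LD\},\qquad\av{|u|^4}\le e^{C(L+D)}\qquad\text{for all values of }D.\label{bad}
\end{gather}
\end{lemma}

\begin{proof}
Let $\ell=\log\te$. By Trudinger's inequality, the average of $e^{\pm(\ell-\ell_B)}$ over any ball $B$ is at most $C\exp(C\|\na\ell\|_2^2)$, where $\ell_B$ is the average of $\ell$ over $B$. Thus the $A_2$ characteristic of $1/\te$ is at most $Ce^{CD}$.

Put $U=u^1+iu^2$. By \eqref{visc}, $|\partial_{\bar z}U|^2\le CF$, and $\partial_zU$ is the Beurling transform of $\partial_{\bar z}U$. The norm of this transform on a weighted $L^2$ space is at most a constant times the $A_2$ characteristic of the weight \cite{pv}. Therefore
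\begin{equation}\label{korn}
\int\frac{|\na u|^2}\te\le CDe^{CD}.
\end{equation}

Suppose that $LD\le1$. Define $\phi=\log(\te+|u|^2)$ and $\psi=ue^{-\phi/2}$. Then $|\psi|\le1$ and
\[
|\na\phi|+|\na\psi|\le C\big(|\na\ell|+\te^{-1/2}|\na u|\big),
\]
so that $\|\na\phi\|_2^2+\|\na\psi\|_2^2\le CD$. By Jensen's inequality and \eqref{norm}, $e^{\av\phi}\le C$ and $e^{\av\ell}\le1$. Write
\[
u-\av\psi e^{\av\phi/2}=e^{\av\phi/2}\Big[\psi\big(e^{(\phi-\av\phi)/2}-1\big)+\psi-\av\psi\Big].
\]
By \eqref{p1} and \eqref{p2}, $u$ is within $C\sqrt{LD}$ of a constant in the norm $\av{|\cdot|^4}^{1/4}$. Since $\av u=0$, it follows that $\av{|u|^4}^{1/4}\le C\sqrt{LD}$. Likewise \eqref{p2} with $f=\ell$ gives $\av{(\te-\av\te)^2}\le CLD$. As $1-\av\te=\av{|u|^2}/2c$, we obtain \eqref{good}. The first bound in \eqref{bad} follows because $\av{|u|^2}\le2c$.

Now let $D$ be arbitrary. Lemma \ref{poin} gives $\ell^\sharp\le C\sqrt{LD}$, and then \eqref{moser} gives $\|\te\|_{L^{12}(\sigma)}\le e^{C(L+D)}$. H\"older's inequality and \eqref{korn} imply
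\[
\big\|(1+|x|^2)\na u\big\|_{L^{24/13}(\sigma)}\le\Big(\int\frac{|\na u|^2}\te\Big)^{1/2}\|\te\|_{L^{12}(\sigma)}^{1/2}\le e^{C(L+D)}.
\]
By the Sobolev inequality on the sphere, $\|u-u^\sharp\|_{L^{24}(\sigma)}\le e^{C(L+D)}$. Using $\av u=0$ again,
\[
\av{|u|^4}\le16\av{|u-u^\sharp|^4}\le\frac{16}m\|u-u^\sharp\|_{L^{24}(\sigma)}^4\Big(\int\rho^{6/5}(1+|x|^2)^{2/5}\Big)^{5/6}\le e^{C(L+D)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr1}]
Let $w=\na\Delta^{-1}\rho$, so that $w_t=-\na\Delta^{-1}\div(\rho u)$. Test \eqref{ns}$_2$ with $w$ and use $\int\rho\div u=-\frac d{dt}\int\rho\log\rho$. This gives
\begin{equation}\label{lions}
\int\rho P=\frac d{dt}\int(\rho u\cdot w-\nu\rho\log\rho)+\int\rho u\cdot\na\Delta^{-1}\div(\rho u)-\int\rho u\otimes u:\na w .
\end{equation}
We have $\|w\|_\infty\le C\sqrt K$, $\|\rho u\|_1\le C$ and $|\int\rho\log\rho|\le CL$. Hence the first term on the right contributes at most $C(\sqrt K+L)$ after integration in time. The second term is at most $\|\rho u\|_2^2\le CKLD$, by \eqref{bad}.

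For the third term we use the time-dependent exponent $p=L+D(t)$. The Calder\'on-Zygmund estimate gives $\|\na w\|_p\le Cp\|\rho\|_p\le CpK$. By \eqref{bad}, $\|\rho|u|^2\|_2\le e^{Cp}$. Since $y^{1-2/p}\le e^2(y+e^{-L})$ for $y\ge0$, interpolation gives
\[
\|\rho|u|^2\|_{p/(p-1)}\le\|\rho|u|^2\|_1^{1-2/p}\|\rho|u|^2\|_2^{2/p}\le C\big(\min\{1,LD\}+e^{-L}\big).
\]
Consequently
\begin{equation}\label{key}
\int\rho|u|^2|\na w|\le CK(L+D)\big(\min\{1,LD\}+e^{-L}\big)\le CK\big(L^2D+Le^{-L}\big).
\end{equation}
Since $T_2\le e^L$, integration of \eqref{lions} and \eqref{budget} yield $\int_{T_1}^{T_2}\!\int\rho P\,dt\le CKL^3$.

Finally, $\av{\mathbf 1_{\te<1/2}}\le CLD$. This follows from \eqref{good} when $LD\le1$ and is trivial otherwise. Hence $Y\le2\int\rho P+CKLD$, and \eqref{st} follows from \eqref{budget}.
\end{proof}

\subsection{A local-in-time regularity estimate}

The next proposition will be applied to rescaled solutions. Their mass, and hence their energy, may be large.

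\begin{pro}\label{pr2}
There is $\varepsilon_0>0$, depending only on $\mu,\lambda,c,\kappa$, with the following property. Consider a strong solution on $[0,1]$ of mass $m$ which satisfies \eqref{norm} and $\inf\te>0$. Suppose that its density is $L$-admissible at all times, and that
\[
\rho\le1,\qquad\int_0^1\big((1+m)LD+Y\big)dt\le\eta,\qquad e^{-L}\le\eta\le\varepsilon_0/L .
\]
Then
\begin{gather}
\sup_{[3/4,1]}\big(\|\na u\|_2^2+\|\sqrt\rho\vt\|_2^2+\|\sqrt\rho\dot u\|_2^2+\|\na\te\|_2^2\big)+\int_{3/4}^1\big(\|\na\dot u\|_2^2+\|\na^2\te\|_2^2\big)dt\le C\eta,\label{out1}\\
\sup_{[3/4,1]}\|u\|_\infty^2+\int_{3/4}^1\big(\|\vt\|_\infty^2+\|G\|_\infty^2+\|\omega\|_\infty^2\big)dt\le CL\eta .\label{out2}
\end{gather}
\end{pro}

\begin{proof}
There are three steps. The energy identities in the last two are those of \cite{hoff} and \cite[Section 4]{wx}.

\medskip
\emph{Step 1. The $L\log L$ estimate.}
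Let $\Phi(y)=y\log(y/2c)-y+2c$ for $y\ge2c$, and $\Phi(y)=0$ otherwise. Set
\[
X=\int\rho\,\Phi(H),\qquad Z=\int_{\{H>2c\}}\frac{|\na H|^2}H\,dx .
\]
Choose $t_1\in(0,1/4)$ at which $(1+m)LD+Y\le5\eta$. Since $\Phi(H)\le C(|u|^4+\vt^2)$, \eqref{good} shows that $X+\int\rho|u|^2\le C\eta$ at $t_1$.

Multiply the second equation in \eqref{forms} by $\Phi'(H)$. Using $c\na\te=\na H-\frac12\na|u|^2$ and $|u|^2\le2H$, we get
\[
X'+\frac\kappa cZ\le C\int_{\{H>2c\}}\frac{|\na H|\,|u|\,(|\na u|+P)}H\,dx\le\frac\kappa{2c}Z+C\big(\|\na u\|_2^2+\|P\|_2^2\big).
\]
The momentum and continuity equations, with $\rho\le1$, give
\[
\frac d{dt}\int\rho|u|^2+\mu\|\na u\|_2^2\le C\|P\|_2^2,\qquad Y'=-\int\rho^2\div u\le Y+\|\na u\|_2^2 .
\]

To estimate the pressure, put $f=(\sqrt H-2\sqrt c)_+$. Then
\[
P^2\le C(\rho^2+\rho f^4),\qquad\|\na f\|_2^2\le Z,\qquad f^2(1+\log_+f^2)\le C\Phi(H).
\]
By \eqref{norm}, $f$ vanishes on a set carrying at least three quarters of the mass. Hence $\av f^2\le\frac43\av{(f-\av f)^2}\le CLZ$ by \eqref{p1}. Applying \eqref{p3} with $h=f^2$, we find
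\[
\int\rho f^4\le2\int\rho f^2(f-\av f)^2+2\av f^2\int\rho f^2\le C(LX+\eta)Z .
\]
Thus $\|P\|_2^2\le CY+C(LX+\eta)Z$. For a large constant $C_1$ it follows that
\[
\frac d{dt}\Big(X+Y+C_1\int\rho|u|^2\Big)+\frac\kappa{2c}Z+\|\na u\|_2^2\le CY+C(LX+\eta)Z .
\]
The last term is absorbed as long as $LX+\eta$ is small. If $\varepsilon_0$ is small, Gronwall's inequality and a continuity argument give
\begin{equation}\label{step1}
\sup_{[t_1,1]}(X+Y)+\int_{t_1}^1\big(\|\na u\|_2^2+\|P\|_2^2\big)dt\le C\eta .
\end{equation}

\emph{Step 2. The gradient of the velocity.}
With a constant $C_2\ge1$ to be fixed, set
\[
\cA=\frac1\nu\|G\|_2^2+\mu\|\omega\|_2^2+C_2\|\sqrt\rho\vt\|_2^2,\qquad N=\cA+\eta,\qquad\cZ=\|\sqrt\rho\dot u\|_2^2+\|\na\te\|_2^2 .
\]
By \eqref{step1}, the hypothesis on $D$, and \eqref{good}, there is $t_2\in(1/4,1/2)$ with $N(t_2)\le C\eta$. We work at times $t\ge t_2$ for which $N\le1$. By \eqref{step1} and \eqref{ell}, $\|P\|_2^2+\|\na u\|_2^2\le CN$.

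Since $|\av\vt|\le1$ and $m^{1/L}\le e$, \eqref{p1} gives $(\int\rho|\vt|^L)^{1/L}\le C(1+L\cZ)^{1/2}$. For $j=3,4$ and $\gamma=(j-2)/(L-2)$, interpolation yields
\[
\int\rho|\vt|^j\le\Big(\int\rho\vt^2\Big)^{1-\gamma}\Big(\int\rho|\vt|^L\Big)^\gamma\le CN(1+L\cZ)^{j-2},
\]
where we used $N\ge e^{-L}$ and $\gamma L\le2(j-2)$. Also $\|P\|_j^j\le CY+C\int\rho|\vt|^j$. The Gagliardo-Nirenberg inequality and \eqref{ell} give $\|G\|_j^j+\|\omega\|_j^j\le CN\cZ^{(j-2)/2}$. Hence
\begin{equation}\label{Lj}
\|\na u\|_j^j+\|P\|_j^j+\int\rho|\vt|^j\le CN(1+L\cZ)^{j-2},\qquad j=3,4 .
\end{equation}
Since $\|P\|_{3/2}\le\|P\|_1+\|P\|_2\le Ce^L$, we deduce from \eqref{low}, \eqref{osc} and $\av u=0$ that
\begin{equation}\label{uinf}
\|\na u\|_{3/2}\le Ce^L(1+\sqrt\cZ),\qquad\|u\|_\infty\le C\sqrt{LN}+CN\sqrt\cZ .
\end{equation}

Testing the momentum equation with $\vt u$ gives
\[
\int(F-P\div u)\vt=-\int\rho\vt\,u\cdot\dot u+\int(Pu-\bS u)\cdot\na\te .
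\]
By \eqref{uinf}, therefore,
\begin{equation}\label{heat}
\Big|\int(F-P\div u)\vt\Big|\le C\|u\|_\infty\sqrt{N\cZ}\le CN(1+L\cZ).
\end{equation}
Testing \eqref{ns}$_3$ with $\vt$, we obtain
\begin{equation}\label{th0}
\frac c2\frac d{dt}\|\sqrt\rho\vt\|_2^2+\kappa\|\na\te\|_2^2\le CN(1+L\cZ).
\end{equation}

Next test the first equation in \eqref{forms} with $\dot u$, and use
\begin{gather*}
\nu\div\dot u=\dot G+\dot P+\nu\,\partial_iu^j\partial_ju^i,\qquad\curl\dot u=\dot\omega+\omega\div u,\\
c\dot P=\kappa\Delta\te+F-(1+c)P\div u .
\end{gather*}
The result is
\[
\frac d{dt}\Big(\frac1\nu\|G\|_2^2+\mu\|\omega\|_2^2\Big)+2\|\sqrt\rho\dot u\|_2^2\le C\|\na G\|_2\|\na\te\|_2+C\big(\|\na u\|_3^3+\|P\|_3^3\big).
\]
Here $\|\na G\|_2\le C\|\sqrt\rho\dot u\|_2$. We add a large multiple of \eqref{th0}, which fixes $C_2$, and use \eqref{Lj}. This gives $N'+\cZ\le CN(1+L\cZ)$. The term $CNL\cZ$ is absorbed as long as $LN$ is small. For small $\varepsilon_0$, a continuity argument shows that
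\begin{equation}\label{step2}
\sup_{[t_2,1]}N+\int_{t_2}^1\cZ\,dt\le C\eta .
\end{equation}

\emph{Step 3. The material derivatives.}
Choose $t_3\in(1/2,3/4)$ with $\cZ(t_3)\le C\eta$, and work at times $t\ge t_3$ for which $L\cZ\le1$. Put $\cW=\|\na\dot u\|_2^2+\|\sqrt\rho\dot\te\|_2^2$. By \eqref{Lj}--\eqref{heat} and \eqref{step2},
\begin{equation}\label{facts}
\|\na u\|_3^3+\|\na u\|_4^4+\|P\|_4^4+\int\rho\te^2|\na u|^2+\Big|\int F\vt\Big|\le C\eta,\qquad\|u\|_\infty^2\le CL\eta .
\end{equation}
The temperature equation then gives $\|\na^2\te\|_2\le C(\sqrt\cW+\sqrt\eta)$, and \eqref{low} gives $\|\na\te\|_{3/2}\le Ce^L(1+\sqrt\cW)$. Since $|\av\vt|=\av{|u|^2}/2c$, it follows from \eqref{osc} that
\begin{equation}\label{tinf}
\|\vt\|_\infty\le C\big(\sqrt{L\cZ}+L\eta+\eta\sqrt\cW\big).
\end{equation}

Applying $\partial_t+\div(u\,\cdot)$ to the momentum equation, we get
\[
\rho(\partial_t+u\cdot\na)\dot u=\mu\Delta\dot u+(\mu+\lambda)\na\div\dot u-\na(\rho\dot\te)+\div Q,\qquad|Q|\le C(|\na u|^2+P|\na u|).
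\]
Testing with $\dot u$ and using \eqref{facts} gives
\begin{equation}\label{u2}
\frac d{dt}\|\sqrt\rho\dot u\|_2^2+\mu\|\na\dot u\|_2^2\le C\|\sqrt\rho\dot\te\|_2^2+C\eta .
\end{equation}
Now test \eqref{ns}$_3$ with $\dot\te$. We have
\[
\int F\dot\te=\frac d{dt}\int F\vt-\int\vt(\dot F+F\div u),\qquad|\dot F|\le C(|\na u||\na\dot u|+|\na u|^3),
\]
and $\int|\na u||\na\te|^2\le C\|\na u\|_2\|\na\te\|_2\|\na^2\te\|_2$. By \eqref{facts} and \eqref{tinf},
\begin{align*}
\frac d{dt}\Big(\frac\kappa2\|\na\te\|_2^2-\int F\vt\Big)+c\|\sqrt\rho\dot\te\|_2^2
&\le C(1+\|\vt\|_\infty)(\sqrt{\eta\cW}+\eta)\\
&\le C(\sqrt{\eta\cW}+\eta+\eta\cW).
\end{align*}
Add a large multiple of this inequality to \eqref{u2}, absorb the terms in $\cW$, and integrate in time. In view of \eqref{facts}, we obtain $\cZ(t)+\int_{t_3}^t\cW\,ds\le C\eta$. For small $\varepsilon_0$ this improves the assumption $L\cZ\le1$, so it holds up to $t=1$. This proves \eqref{out1}.

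The bounds on $u$ and $\vt$ in \eqref{out2} follow from \eqref{facts} and \eqref{tinf}. Finally, $\av{\dot u}=0$, so \eqref{p1} with $p=L$ and interpolation give
\[
\|\rho\dot u\|_4\le\|\sqrt\rho\dot u\|_2+C\sqrt L\|\na\dot u\|_2 .
\]
Since $\|G\|_\infty+\|\omega\|_\infty\le C(\|G\|_2+\|\omega\|_2+\|\rho\dot u\|_4)$, the proof is complete.
\end{proof}

\subsection{Decay of the density}

\begin{proof}[Proof of Theorem \ref{th1}]
We keep the normalization $M=\te_*=1$ and put
\[
S=T_2-T_1,\qquad K=1+\sup_{[T_1,T_2]}\|\rho\|_\infty,\qquad L=6\Lambda(T_2).
\]
By \eqref{hyp},
\begin{equation}\label{small}
KL^6/S\le C/C_0 .
\end{equation}
If $C_0$ is large, then $S$ and $L$ are large and $K\le S\le e^{\Lambda(T_2)}$. By \eqref{budget}, the density is $L$-admissible on $[T_1,T_2]$, so Proposition \ref{pr1} applies. The weak type $(1,1)$ inequality for the one-sided maximal function then provides $t_0\in(T_1,T_1+S/2)$ such that
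\begin{equation}\label{max}
\int_{t_0}^\tau(KLD+Y)\,dt\le\frac{CKL^3}S(\tau-t_0)\qquad\text{for all }\tau\in[t_0,T_2].
\end{equation}

Define
\[
c_0=\tfrac18\min\{1,\nu^{-1}\},\qquad s(t)=c_0(t-t_0+K^{-1}),\qquad t_1=t_0+K^{-1}<T_2 .
\]
We claim that
\begin{equation}\label{boot}
\|\rho(t)\|_\infty\le1/s(t)\qquad\text{for }t_0\le t<T^* .
\end{equation}
On $[t_0,t_1]$ we have $\rho\le K\le1/(2s)$. The function $\|\rho(t)\|_\infty$ is continuous. It is therefore enough to assume \eqref{boot} on $[t_0,\bar t\,]$, where $t_1\le\bar t<T^*$, and to prove that $\|\rho(\bar t)\|_\infty\le1/(2s(\bar t))$.

Let $\tau\in[t_1,\bar t\,]$ and $h=s(\tau)/2$. Then
\[
\max\{c_0/K,\ c_0(\tau-t_0)/2\}\le h\le c_0(\tau-t_0).
\]
The interval $[\tau-h,\tau]$ lies in $[t_0,\tau]$, and on it $s(t)\ge h$, so that $\rho\le1/h$. Consider the rescaled solution
\[
(h\rho,u,\te)(hx,\tau-h+ht),\qquad0\le t\le1 .
\]
Its density is at most $1$, its mass is $m=1/h\le K/c_0$, and its second moment is $I/h^3$. By \eqref{budget} it is $L_\tau$-admissible, where $L_\tau=6\Lambda(\max\{\tau,T_2\})$. The integral hypothesis of Proposition \ref{pr2} holds with
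\begin{equation}\label{eta}
\eta_\tau=\frac{CKL^3}S\quad(\tau\le T_2),\qquad\eta_\tau=\frac{CL_\tau^2}{\tau-t_0}\quad(\tau>T_2).
\end{equation}
The first case follows from \eqref{max}. The second follows from \eqref{budget}, $m\le1$ and $Y\le1/h$. In both cases $\eta_\tau\ge e^{-L_\tau}$.

If $\tau>T_2$, then $2^{k-1}S\le\tau-t_0\le2^kS$ for some integer $k\ge0$. For such $\tau$ we have $L_\tau\le L+6(k+1)$, and hence
\begin{equation}\label{late}
L_\tau\eta_\tau\le C(k+1)^32^{-k}L^3/S .
\end{equation}
By \eqref{small}, $L_\tau\eta_\tau\le\varepsilon_0$ in all cases when $C_0$ is large. Proposition \ref{pr2} applies and gives, in the original variables,
\begin{equation}\label{piece}
\int_{\tau-h/4}^\tau g\,dt\le C\sqrt{L_\tau\eta_\tau},\qquad\text{where } g(t)\triangleq\|G(t)\|_\infty+\frac{\|\vt(t)\|_\infty}{s(t)} .
\end{equation}

Passing from $\tau$ to $\tau-h/4$ multiplies $s$ by $1-c_0/8$. We start at $\bar t$ and repeat this step until $[t_1,\bar t\,]$ is covered. At most $C\log(KS)\le CL$ of the right endpoints lie in $[t_1,T_2]$, and at most $C$ of them correspond to each $k$ in \eqref{late}. Summing \eqref{piece}, we conclude that
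\begin{equation}\label{gint}
\int_{t_1}^{\bar t}g\,dt\le CL\Big(\frac{KL^4}S\Big)^{1/2}+C\Big(\frac{L^3}S\Big)^{1/2}\le\frac C{\sqrt{C_0}}\triangleq\delta .
\end{equation}

Along a particle path on which $\rho>0$, the specific volume $v=1/\rho$ satisfies
\begin{equation}\label{ode}
\nu\dot v=\te+Gv .
\end{equation}
Since $\te>0$ and $\int_{t_1}^{\bar t}\|\vt\|_\infty dt\le\delta s(\bar t)$, we get
\[
v(\bar t)\ge e^{-\delta/\nu}\Big(\frac1K+\frac{\bar t-t_1-\delta s(\bar t)}\nu\Big)\ge e^{-\delta/\nu}\Big(4-\frac\delta\nu\Big)s(\bar t)\ge2s(\bar t),
\]
provided $C_0$ is large. The middle inequality uses $s(\bar t)=c_0(\bar t-t_1+2/K)$ and the choice of $c_0$. This proves \eqref{boot}.

Proposition \ref{pr2} now applies for every $\tau\in[t_1,T^*)$. If $T^*$ were finite, letting $\tau\uparrow T^*$ in \eqref{out1} and \eqref{out2} would give the bounds excluded by Lemma \ref{cont}. Hence $T^*=\infty$.
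\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s4}

In case (i) the density is bounded on $[0,\infty)$, so (ii) fails for $T_1=0$ and large $T_2$. Conversely, if (ii) fails, then \eqref{hyp} holds and $T^*=\infty$. It remains to prove \eqref{disc} and \eqref{rates} in this situation. We keep the normalization of Section \ref{s3}. In this section $t$ is large, $C$ may depend on the solution, and $L_t\le C\log t$.

\begin{lemma}
The estimate \eqref{rates} holds, and
\begin{equation}\label{rem}
\|G\|_2+\|\omega\|_2+\|\rho\vt\|_2\le Ct^{-1}\log^{3/2}t .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eta}, $\eta_t\le Ct^{-1}\log^2t$. Undoing the scaling in \eqref{out1} and \eqref{out2}, we have
\[
\|\na u\|_2^2+\|\na\te\|_2^2+t\|\sqrt\rho\dot u\|_2^2\le Ct^{-1}\log^2t,\qquad\|u\|_\infty^2\le Ct^{-1}\log^3t .
\]
By \eqref{p1} and \eqref{norm}, $\|\sqrt\rho\vt\|_2\le C\sqrt{\log t}\,\|\na\te\|_2+C\|u\|_\infty^2$. This proves \eqref{rates}. Together with \eqref{boot}, it also gives the bound on $\rho\vt$.

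For a vector field $\varphi\in C_c^\infty$, \eqref{forms} and $\int\rho\dot u=0$ give
\[
\Big|\int(G\div\varphi+\mu\omega\curl\varphi)\Big|=\Big|\int\rho\dot u\cdot(\varphi-\av\varphi)\Big|\le C\sqrt{\log t}\,\|\sqrt\rho\dot u\|_2\|\na\varphi\|_2 .
\]
The pairs $(\div\varphi,\curl\varphi)$ are dense in $L^2\times L^2$ and have norm $\|\na\varphi\|_2$. This proves \eqref{rem}.
\end{proof}

\begin{lemma}\label{two}
As $t\to\infty$, $t\|\rho(t)\|_\infty\to\nu$ and $I(t)/t\to1/(2\pi\nu)$.
\end{lemma}

\begin{proof}
Let $\epsilon>0$. By \eqref{gint} there is a large $t'$ with $\int_{t'}^\infty g\,dt\le\epsilon$. Integrating \eqref{ode}, we find for $t\ge t'$ that
\[
e^{-\epsilon/\nu}(t-t'-\epsilon t)\le\nu v(t)\le e^{\epsilon/\nu}\big(\nu v(t')+t+\epsilon t\big).
\]
Use the lower bound for all particles and the upper bound for one fixed particle with $\rho>0$. Letting $t\to\infty$ and then $\epsilon\to0$ gives the first limit.

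Let $w=\na\Delta^{-1}\rho$ and $\tilde u=u-w/\nu$. Then $\nu\div\tilde u=G+\rho\vt$ and $\curl\tilde u=\omega$, so $\|\na\tilde u\|_2\le Ct^{-1}\log^{3/2}t$ by \eqref{rem}. Symmetrization gives
\[
\int\rho w\cdot x=\frac1{2\pi}\iint\rho(x)\rho(y)\frac{(x-y)\cdot x}{|x-y|^2}\,dxdy=\frac1{4\pi}.
\]
Since $\int\rho x=0$, it follows from \eqref{p1} that
\[
\Big|I'-\frac1{2\pi\nu}\Big|=2\Big|\int\rho(\tilde u-\av{\tilde u})\cdot x\Big|\le C\sqrt I\,\frac{\log^2t}t .
\]
Thus $\frac d{dt}\sqrt{I+t}\le Ct^{-1/2}$, and so $I\le Ct$. The right side above therefore tends to zero, which gives the second limit.
\end{proof}

To finish, put $\hat\rho(y,t)=t\rho(\sqrt t\,y,t)$, $r^2=1/(\pi\nu)$ and $\chi=\nu\mathbf 1_{|y|<r}$. Both $\hat\rho$ and $\chi$ have mass $1$, and $\int\chi|y|^2dy=1/(2\pi\nu)$. By Lemma \ref{two},
\[
\int(|y|^2-r^2)(\hat\rho-\chi)\,dy\to0,\qquad\hat\rho\le\nu+o(1).
\]
The integrand is nonnegative for $|y|\ge r$, and it is bounded below by $-o(1)$ for $|y|<r$. Hence $\int\big||y|^2-r^2\big|\,|\hat\rho-\chi|\,dy\to0$. Since $\hat\rho$ is uniformly bounded, $\hat\rho\to\chi$ in $L^1$. In the original variables this and Lemma \ref{two} give \eqref{disc}. Theorem \ref{th2} is proved.\qed

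\section{Appendix}

\begin{proof}[Proof of Lemma \ref{cont}]
The argument follows the last part of \cite[Section 4]{wx}. Suppose that $T^*<\infty$ and that the stated bounds hold. Constants may depend on these bounds. Set
\[
\varpi=\bar x^a\rho,\qquad J=1+\|\te\|_\infty+\|G\|_\infty+\|\omega\|_\infty+\|\na\dot u\|_2+\|\na^2\te\|_2\in L^2(t',T^*).
\]
Then $\dot\varpi=\varpi(au\cdot\na\log\bar x-\div u)$ and $\|\div u\|_\infty\le CJ$. Hence $\varpi$ is bounded in $L^1\cap L^\infty$, and $\rho$ is $L$-admissible on $(t',T^*)$ for a fixed $L$.

Let $p\in\{2,q\}$. By \eqref{p1}, $\|\rho\dot u\|_p\le CJ$, and so elliptic regularity gives
\[
\|\na u\|_{W^{1,p}}\le C\big(1+\|\rho\dot u\|_p+\|\na P\|_p\big)\le CJ(1+\|\na\varpi\|_p).
\]
Differentiating the equation for $\varpi$, we obtain
\begin{equation}\label{grad}
\frac d{dt}\|\na\varpi\|_p\le C(J+\|\na u\|_\infty)(1+\|\na\varpi\|_p).
\end{equation}
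The Beale-Kato-Majda inequality (see \cite{bkm} and \cite[Section 2]{wx}) gives
\begin{align*}
\|\na u\|_\infty&\le C(\|\div u\|_\infty+\|\omega\|_\infty)\log(e+\|\na^2u\|_q)+C\|\na u\|_2+C\\
&\le CJ^2\log(e+\|\na\varpi\|_q).
\end{align*}
By \eqref{grad} with $p=q$, the function $\log\log(e+\|\na\varpi\|_q)$ is bounded. Thus $\na u\in L^1(t',T^*;L^\infty)$, and \eqref{grad} with $p=2$ bounds $\|\na\varpi\|_2$.

By \eqref{moser} and Lemma \ref{poin}, $\|\bar x^{-a}\te\|_{2q/(q-2)}\le C$. Therefore
\[
\|\na^2u\|_2\le C\big(\|\rho\dot u\|_2+\|\na\te\|_2+\|\bar x^a\na\rho\|_q\|\bar x^{-a}\te\|_{2q/(q-2)}\big)\le C .
\]
So for almost every $t\in(t',T^*)$ the triple $(\rho,u,\te)(t)$ satisfies \eqref{data}, with $g_0=-\sqrt\rho\dot u$ and with uniformly bounded norms. A fixed ball contains half of the mass. Applying Lemma \ref{local} at such a time close to $T^*$ extends the solution beyond $T^*$, a contradiction.
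\end{proof}

\end{document}
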